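\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{32E30, 30E05, 47A57}

\begin{document}

\title[Three-point interpolation in the ball]{A short proof of the
three-point Nevanlinna-Pick theorem in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosi\'nski and Zwonek on extremal
three-point Pick problems in the Euclidean ball. It rests on minimizing the
length of one vector over a compact set of complex orthogonal matrices, and
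it works in matrix balls as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\CC^n$ be a domain and let $\DD$ be the unit disc. The
Nevanlinna-Pick problem asks: {\it which values can a holomorphic function
$F:D\to\DD$ take at given points $z_1,\ldots,z_N\in D$?} For $D=\DD$ the
answer is Pick's theorem \cite{Pick}. For $N=2$ and $D$ bounded and convex,
Lempert's theorem \cite{Lem} reduces the question to Pick's theorem on an
analytic disc passing through the two points.

Methods based on duality and operator theory go back to Sarason \cite{Sar}.
They were developed for uniform algebras by Cole, Lewis and Wermer
\cite{CLW}, and for the bidisc by Agler and McCarthy \cite{AM}.
Interpolation in the Euclidean ball $\BB_n$ was studied by Amar and Thomas
\cite{AT1,AT2}. Kosi\'nski \cite{Kos} discovered that in the polydisc the
reduction to analytic discs persists for three points, and Kosi\'nski and
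Zwonek \cite{KZ} proved the same for $\BB_n$. These theorems have been
applied to von Neumann's inequality for $3\times3$ matrices \cite{Kne,Pie1}
and to uniqueness of interpolating functions \cite{Pie2}.

The only proof for the ball that we know of is the original one, which is a
continuity argument. It starts from the classification of $3$-extremal discs
and their left inverses \cite{KZ0,War}. It then shows that the problems
arising from these discs form an open and closed subset of the set of
non-degenerate problems with non-collinear nodes. Finally, it proves that
the latter set is connected, which requires an exact description of the
degenerate problems.

\bigskip

The proof given below needs none of these steps, and it makes no use of
automorphisms of the ball. We solve a single finite-dimensional minimum
problem. Its Lagrange multipliers give a holomorphic function on the ball,
and the Gram matrix of its solution gives the disc. Apart from Pick's
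theorem in $\DD$, we use only elementary linear algebra, convexity and the
maximum principle. We prove the main theorem of \cite{KZ} in full; the
explicit formulas for interpolating functions that supplement it in
\cite{KZ} are not rederived.

Several ingredients are borrowed. Obtaining an analytic disc from an
extremal finite-dimensional operator is the idea of Agler's proof of
Lempert's theorem \cite{Agl}. Lemma~\ref{lem:real} is the standard lurking
isometry argument (see \cite{AM}, and \cite{AmT,BB} for domains defined by
matrix inequalities). Lemma~\ref{lem:sym} is a classical consequence of the
Takagi factorization. Proposition~\ref{prop:gram} is a variant of the
theorem of Garcia, Poore and Ross \cite{GPR} that complex symmetric
$3\times3$ matrices are unitarily equivalent to direct sums of truncated
Toeplitz operators. It is also close to Rochberg's characterization
\cite{Roc} of model spaces, among complete Pick spaces, by orthogonal Gram
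matrices. We include proofs of all three statements. The contribution of
this note is Proposition~\ref{prop:min}, which connects the Pick problem in
the ball with such matrices.

\section{Definitions and results}

\subsection{Extremal problems. The main theorem}

Let $F\in\OO(D,\DD)$ and let $z_1,\ldots,z_N\in D$ be distinct. The Pick
problem $z_j\mapsto F(z_j)$ is called {\it extremal} if no $G\in\OO(D,\DD)$
with $G(D)$ relatively compact in $\DD$ agrees with $F$ at all the nodes
$z_j$.

\begin{theorem}[Kosi\'nski and Zwonek \cite{KZ}]\label{thm:main}
Let $z_1,z_2,z_3\in\BB_n$ be distinct and let $F\in\OO(\BB_n,\DD)$. The
problem
\[
\BB_n\to\DD,\quad z_j\mapsto\la_j:=F(z_j),\quad j=1,2,3,
\]
is extremal if and only if some $f\in\OO(\DD,\BB_n)$ has one of the
following properties:
\begin{itemize}
\item[(a)] $f(\DD)$ contains all three nodes and $F\circ f$ is a Blaschke
product of degree $1$ or $2$;
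\item[(b)] $f(\DD)$ contains at least two nodes and $F\circ f$ is a Blaschke
product of degree $1$.
\end{itemize}
\end{theorem}

\subsection{Pick's theorem in the disc}\label{sec:pick}

We use it in the following form (see \cite{Pick} or
\cite[Chapter I, Section 2]{Gar}). {\it Let $h\in\OO(\DD,\DD)$ and let
$\mu_1,\ldots,\mu_k\in\DD$ be distinct. The matrix
\[
\left[\frac{1-h(\mu_i)\overline{h(\mu_j)}}{1-\mu_i\bar\mu_j}\right]_{i,j=1}^k
\]
is positive semidefinite. It is singular if and only if $h$ is a Blaschke
product of degree at most $k-1$, and in that case no other function in
$\OO(\DD,\DD)$ agrees with $h$ at $\mu_1,\ldots,\mu_k$.}

\subsection{Frames}

Vectors are columns, $x^t$ is the transpose of $x$, and
$\ip{x}{y}=\bar y^{\,t}x$. Matrices carry the operator norm, and $\otimes$
is the Kronecker product.

By a {\it frame} we mean a system $u=(u_1,\ldots,u_N)$ of vectors in $\CC^N$
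such that
\[
u_i^tu_j=\delta_{ij},\quad i,j=1,\ldots,N.
\]
There is no complex conjugation here, so the $u_j$ are the columns of a
complex orthogonal matrix. They form a basis of $\CC^N$, and
$\sum_ju_ju_j^t=I$. The {\it Gram matrix} of the frame is the positive
definite matrix with entries $g_{ij}:=\ip{u_i}{u_j}$.

For $z\in\CC^n$ consider the symmetric $(n+1)\times(n+1)$ matrix
\begin{equation}\label{eq:Z}
Z(z):=\begin{pmatrix}0&z^t\\ z&0\end{pmatrix},\qquad \|Z(z)\|=\|z\|.
\end{equation}
Given distinct $z_1,\ldots,z_N\in\BB_n$ and a frame $u$, put $Z_j:=Z(z_j)$
and
\[
T_u:=\sum_ju_ju_j^t\otimes Z_j.
\]
This is a symmetric matrix. It acts on $\CC^N\otimes\CC^{n+1}$ by
\begin{equation}\label{eq:T}
T_u\Big(\sum_ju_j\otimes v_j\Big)=\sum_ju_j\otimes Z_jv_j.
\end{equation}
We call $u$ {\it admissible} if $\|T_u\|\leq1$. In that case, taking
$v_j=(s_j,0)$ with $s_j\in\CC$ in \eqref{eq:T}, we see that
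\begin{equation}\label{eq:adm}
\big[(1-\ip{z_i}{z_j})\,g_{ij}\big]_{i,j=1}^N
\quad\text{is positive semidefinite.}
\end{equation}

\subsection{The two steps of the proof}

The first step is valid for any number of nodes.

\begin{proposition}\label{prop:min}
Let $z_1,\ldots,z_N\in\BB_n$ be distinct and let
$a_1,\ldots,a_N\in\CC\setminus\{0\}$. There are an admissible frame $u$ and
a holomorphic function $\Phi:\BB_n\to\overline\DD$ such that
\[
\sum_ja_j^2\,\Phi(z_j)=\Big\|\sum_ja_ju_j\Big\|^2.
\]
\end{proposition}

The second step shows what is special about three nodes.

\begin{proposition}\label{prop:gram}
Let $[g_{ij}]$ be the Gram matrix of a frame in $\CC^N$, where $N\leq3$.
Then $\{1,\ldots,N\}$ splits into blocks such that $g_{ij}=0$ for $i,j$ in
different blocks, while in each block $J$
\begin{equation}\label{eq:szego}
g_{ij}=\frac{d_i\bar d_j}{1-\mu_i\bar\mu_j},\quad i,j\in J,
\end{equation}
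for some $\mu_j\in\DD$ and $d_j\in\CC\setminus\{0\}$.
\end{proposition}

\section{Minimal frames - proof of Proposition~\ref{prop:min}}

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:real}
Let $\Delta$ be a holomorphic function on a domain $\Omega$ whose values are
$m\times m$ matrices of norm less than $1$. Suppose that $\zeta_j\in\Omega$,
$w_j\in\CC^p$ and $v_j\in\CC^m$ satisfy
\[
1-\ip{w_i}{w_j}=\ip{v_i}{v_j}-\ip{\Delta(\zeta_i)v_i}{\Delta(\zeta_j)v_j},
\quad i,j=1,\ldots,N.
\]
Then there is a holomorphic $\Phi:\Omega\to\CC^p$ with $\|\Phi\|\leq1$ and
$\Phi(\zeta_j)=w_j$ for all $j$.
\end{lemma}

\begin{proof}
The systems of vectors $(1,\Delta(\zeta_j)v_j)$ and $(w_j,v_j)$ have the
same Gram matrix. Hence a contraction
$U=[U_{kl}]_{k,l=1}^2:\CC\oplus\CC^m\to\CC^p\oplus\CC^m$ maps the first
system to the second. On $\Omega$ put
\[
v:=(I-U_{22}\Delta)^{-1}U_{21},\qquad \Phi:=U_{11}+U_{12}\Delta v.
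\]
Then $U(1,\Delta v)=(\Phi,v)$, so $\|\Phi\|^2+\|v\|^2\leq1+\|\Delta v\|^2$
and $\|\Phi\|\leq1$. Since $v_j=U_{21}+U_{22}\Delta(\zeta_j)v_j$, we have
$v(\zeta_j)=v_j$, and therefore $\Phi(\zeta_j)=w_j$.
\end{proof}

\begin{lemma}\label{lem:sym}
If $T=T^t$ and $\re(x^tTx)\leq\|x\|^2$ for all $x$, then $\|T\|\leq1$.
\end{lemma}

\begin{proof}
Adding the inequalities for $x+y$ and $i(x-y)$ gives
$4\re(y^tTx)\leq2\|x\|^2+2\|y\|^2$. Now take $y=\overline{Tx}$.
\end{proof}

\subsection{Choice of the frame}

The set of admissible frames is closed, and it contains the standard basis.
It is also bounded. Indeed, let $z_{j,k}$ be the $k$th coordinate of $z_j$.
If $u$ is admissible, then the commuting matrices
$M_k:=\sum_jz_{j,k}u_ju_j^t$ are submatrices of $T_u$, so they are
contractions. For every polynomial $P$ we have
$P(M_1,\ldots,M_n)=\sum_jP(z_j)u_ju_j^t$. Choosing $P$ equal to $1$ at $z_j$
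and to $0$ at the other nodes, we find that $\|u_j\|^2=\|u_ju_j^t\|$ is at
most the sum of the moduli of the coefficients of $P$.

We may therefore fix an admissible frame $u$ for which the vector
\[
y:=\sum_ja_ju_j
\]
has the least norm. Put $T:=T_u$ and
\[
E:=\{x\in\CC^N\otimes\CC^{n+1}:Tx=\bar x\}.
\]
This is a real vector space.

\subsection{Variation of the frame}

Let $\mathcal K$ be the real vector space of Hermitian $N\times N$ matrices
$K$ with $K^t=-K$. For an $N\times N$ matrix $A$ we write
$\hat A:=A\otimes I$.

\begin{lemma}\label{lem:var}
No $K\in\mathcal K$ satisfies both $\ip{Ky}{y}<0$ and $\ip{\hat Kx}{x}>0$
for all $x\in E\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $K$ does. Let $S:=\exp(\eps K)$ with $\eps>0$. Then $S^tS=I$,
so $Su:=(Su_1,\ldots,Su_N)$ is a frame. Moreover
\[
\|Sy\|^2=\|y\|^2+2\eps\ip{Ky}{y}+O(\eps^2)<\|y\|^2
\]
for small $\eps$. We get a contradiction by showing that $Su$ is admissible
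for small $\eps$.

Put $Q(x):=\|x\|^2-\re(x^tTx)$. Since $\|T\|\leq1$, we have
$2Q(x)\geq\|Tx-\bar x\|^2$, so $Q\geq0$ everywhere and $Q>0$ outside $E$. In
particular, $Q$ is positive on the compact set of unit vectors with
$\ip{\hat Kx}{x}\leq0$. Hence, if $\eps$ is small,
\[
Q(x)+2\eps\ip{\hat Kx}{x}\geq0\quad\text{for all }x.
\]
Now $T_{Su}=\hat ST\hat S^t$ and $S^*S=\exp(2\eps K)\geq I+2\eps K$, so
\[
\re\big((\hat Sx)^t\,T_{Su}\,\hat Sx\big)=\re(x^tTx)
\leq\|x\|^2+2\eps\ip{\hat Kx}{x}\leq\|\hat Sx\|^2.
\]
As $\hat S$ is invertible, Lemma~\ref{lem:sym} gives $\|T_{Su}\|\leq1$.
\end{proof}

\subsection{Construction of the function}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
The functional $K\mapsto-\ip{Ky}{y}$ and the functionals
$K\mapsto\ip{\hat Kx}{x}$, where $x\in E$ and $\|x\|=1$, form a compact
subset of the dual of $\mathcal K$. By Lemma~\ref{lem:var} this subset
cannot be strictly separated from $0$, so its convex hull contains $0$. Thus
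there are $\alpha\geq0$ and $x_1,\ldots,x_r\in E$ with
$\alpha+\sum_s\|x_s\|^2=1$ and
\begin{equation}\label{eq:lagr}
\alpha\ip{Ky}{y}=\sum_{s=1}^r\ip{\hat Kx_s}{x_s}
\end{equation}
for all $K\in\mathcal K$. By complex linearity, \eqref{eq:lagr} holds for
every complex skew-symmetric $K$. Taking $K=H-H^t$ and using
$\ip{H^ty}{y}=\ip{H\bar y}{\bar y}$, we obtain
\begin{equation}\label{eq:H}
\alpha\big(\ip{Hy}{y}-\ip{H\bar y}{\bar y}\big)
=\sum_{s=1}^r\big(\ip{\hat Hx_s}{x_s}-\ip{\hat H\bar x_s}{\bar x_s}\big)
\end{equation}
for every $N\times N$ matrix $H$.

Expand $\bar y=\sum_jb_ju_j$ and $x_s=\sum_ju_j\otimes v_{s,j}$. Since
$x_s\in E$, formula \eqref{eq:T} gives
$\bar x_s=\sum_ju_j\otimes Z_jv_{s,j}$. Put $v_j:=(v_{1,j},\ldots,v_{r,j})$
and let $\Delta(z)$ be the direct sum of $r$ copies of $Z(z)$. The matrix
$H=\bar u_ju_i^t$ satisfies $\ip{Hu_k}{u_l}=\delta_{ki}\delta_{lj}$, and for
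this $H$ identity \eqref{eq:H} reads
\[
\alpha\,(a_i\bar a_j-b_i\bar b_j)
=\ip{v_i}{v_j}-\ip{\Delta(z_i)v_i}{\Delta(z_j)v_j}.
\]
If $\alpha$ were $0$, the case $i=j$ and the inequality $\|\Delta(z_j)\|<1$
would force all $v_j$, and so all $x_s$, to vanish. This is impossible,
hence $\alpha>0$. Divide by $\alpha a_i\bar a_j$ and apply
Lemma~\ref{lem:real} with the vectors $v_j/(\sqrt\alpha\,a_j)$. We get a
holomorphic $\Phi:\BB_n\to\overline\DD$ with $\Phi(z_j)=b_j/a_j$. Finally,
\[
\sum_ja_j^2\,\Phi(z_j)=\sum_ja_jb_j=y^t\bar y=\|y\|^2.\qedhere
\]
\end{proof}

\section{Gram matrices - proof of Proposition~\ref{prop:gram}}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
From $\sum_iu_iu_i^t=I$ we get
\begin{equation}\label{eq:orth}
\sum_ig_{ij}g_{ik}=\bar u_j^{\,t}\bar u_k=0,\quad j\neq k.
\end{equation}
If $N=3$ and, say, $g_{12}=0$, then \eqref{eq:orth} gives $g_{31}g_{32}=0$,
so $u_1$ or $u_2$ is orthogonal to the other two vectors. Therefore, for any
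$N\leq3$, the indices split into blocks in such a way that $g_{ij}\neq0$
exactly when $i$ and $j$ lie in the same block.

For a block with one element \eqref{eq:szego} is obvious. Let $J$ be a
larger block, and consider the Hermitian matrix $R:=[1/g_{ij}]_{i,j\in J}$.
Its rank is at most $2$. Indeed, if $J=\{1,2,3\}$, then \eqref{eq:orth} says
that
\[
\sum_i\frac{g_{i1}g_{i2}g_{i3}}{g_{il}}=0,\quad l=1,2,3,
\]
which is a non-trivial linear relation between the rows of $R$. The
$2\times2$ principal minors of $R$ are negative, because
$|g_{ij}|^2<g_{ii}g_{jj}$ for $i\neq j$. So $R$ has exactly one positive and
one negative eigenvalue, and we may write
\[
1/g_{ij}=p_i\bar p_j-q_i\bar q_j,\quad i,j\in J.
\]
Since $g_{jj}>0$, we have $|q_j|<|p_j|$. Put $\mu_j:=q_j/p_j$ and
$d_j:=1/p_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ satisfies (a) or (b), and let $G\in\OO(\BB_n,\DD)$ agree
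with $F$ at the nodes. By the uniqueness in Pick's theorem, $G\circ f$
equals the non-constant Blaschke product $F\circ f$. Hence $G(\BB_n)=\DD$,
and the problem is extremal.

Conversely, assume that the problem is extremal. The set
\[
\Sigma:=\{(G(z_1),G(z_2),G(z_3)):G\in\OO(\BB_n,\CC),\ |G|\leq1\}
\]
is convex and contains $\la:=(\la_1,\la_2,\la_3)$. By extremality it
contains no $t\la$ with $t>1$, so $\la$ is a boundary point of $\Sigma$.
Thus there is a $c\in\CC^3\setminus\{0\}$ such that
\[
\re\sum_jc_jw_j\leq\re\sum_jc_j\la_j,\quad w\in\Sigma.
\]
Discard the nodes with $c_j=0$ and call the remaining ones $z_1,\ldots,z_N$,
where $N\leq3$. Write $c_j=a_j^2$, take $u$ and $\Phi$ from
Proposition~\ref{prop:min}, and put $y:=\sum_ja_ju_j$ and
$y':=\sum_j\la_ja_ju_j$. Then
\[
\|y\|^2=\sum_jc_j\Phi(z_j)\leq\re\sum_jc_j\la_j=\re(y^ty')\leq\|y\|\,\|y'\|.
\]
Consequently
\[
\sum_{i,j}a_i\bar a_j(1-\la_i\bar\la_j)\,g_{ij}=\|y\|^2-\|y'\|^2\leq0,
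\]
so the matrix $[(1-\la_i\bar\la_j)g_{ij}]$ is not positive definite. By
Proposition~\ref{prop:gram} this matrix is block diagonal, and there is a
block $J$ on which it is not positive definite. Since $|\la_j|<1$, the
number $k$ of elements of $J$ is $2$ or $3$. By \eqref{eq:szego} and
\eqref{eq:adm}, the first of the matrices
\begin{equation}\label{eq:two}
\left[\frac{1-\ip{z_i}{z_j}}{1-\mu_i\bar\mu_j}\right]_{i,j\in J},\qquad
\left[\frac{1-\la_i\bar\la_j}{1-\mu_i\bar\mu_j}\right]_{i,j\in J}
\end{equation}
is positive semidefinite, while the second is not positive definite.

Write the first matrix as $[\ip{v_i}{v_j}]$ and apply Lemma~\ref{lem:real}
with $\Omega=\DD$, $\Delta(\mu)=\mu I$ and $w_j=z_j$. We get a holomorphic
$f:\DD\to\overline{\BB}_n$ with $f(\mu_j)=z_j$ for $j\in J$. In particular
the $\mu_j$ are distinct, and $f(\DD)\subset\BB_n$ by the maximum principle.

The second matrix in \eqref{eq:two} is the Pick matrix of $F\circ f$ at the
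points $\mu_j$. By Section~\ref{sec:pick}, $F\circ f$ is a Blaschke product
of degree at most $k-1$. It is non-constant because its values lie in $\DD$.
This is (a) if $k=3$, and (b) if $k=2$.
\end{proof}

\section{Relations with the polydisc and matrix balls}

The argument uses little about the ball beyond \eqref{eq:Z}, and it gives a
more general result. Let $\mathcal R$ be the domain of complex $p\times q$
matrices of norm less than $1$. Call a domain $D$ a {\it retract} of
$\mathcal R$ if there are holomorphic maps $\iota:D\to\mathcal R$ and
$\pi:\mathcal R\to D$ such that $\pi\circ\iota$ is the identity.

\begin{theorem}\label{thm:matrix}
Theorem~\ref{thm:main} remains true if $\BB_n$ is replaced with a retract
$D$ of $\mathcal R$.
\end{theorem}

\begin{proof}
The proof of sufficiency is valid in any domain. For necessity, first let
$D=\mathcal R$. Formula \eqref{eq:Z} defines a symmetric matrix of size
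$q+p$ and norm $\|z\|$, and Proposition~\ref{prop:min} holds with the same
proof. Only the construction of $f$ has to be adapted. Taking $v_j=(s_j,0)$
with $s_j\in\CC^q$ in \eqref{eq:T} and using \eqref{eq:szego}, we see that
the Hermitian form
\[
\sum_{i,j\in J}\frac{\ip{s_i}{s_j}-\ip{z_is_i}{z_js_j}}{1-\mu_i\bar\mu_j}
\]
is positive semidefinite. Write it as $\|\sum_{j\in J}V_js_j\|^2$ with
matrices $V_j$. As in Lemma~\ref{lem:real}, there is a contraction $U$ with
$U(s,\mu_jV_js)=(z_js,V_js)$ for all $s\in\CC^q$ and $j\in J$, and the map
\[
f(\mu):=U_{11}+\mu\,U_{12}(I-\mu\,U_{22})^{-1}U_{21}
\]
satisfies $\|f\|\leq1$ and $f(\mu_j)=z_j$. The proof then ends as before.

Now let $D$ be a retract of $\mathcal R$. If the problem
$z_j\mapsto F(z_j)$ is extremal in $D$, then the problem
$\iota(z_j)\mapsto F(z_j)$ is extremal in $\mathcal R$, and it is solved by
$F\circ\pi$. If $f$ is a disc for the latter problem, then $\pi\circ f$ is a
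disc for the former.
\end{proof}

Theorem~\ref{thm:matrix} covers the Cartan domains of rectangular, symmetric
and skew-symmetric matrices (use the projections $z\mapsto(z\pm z^t)/2$),
and their finite products (use block diagonal matrices). In particular, it
recovers the existence of $3$-geodesics through the nodes of non-degenerate
extremal three-point problems in the polydisc, which is due to Kosi\'nski
\cite{Kos}.

\end{document}
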